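\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\hl}{\underline h}
\newcommand{\hu}{\overline h}

\title{Instability of the front of a thin film on an inclined plane and bifurcation of traveling fingers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lubrication equation for a viscous film advancing down a prewetted inclined plane. For every precursor thickness $b\in(0,1)$ and every inclination parameter $D\ge0$, it has exactly one flat front up to translation. We prove that this front is unstable to long transverse waves if $D\le D_*(b)$, where $D_*(b)>0$ is explicit. This covers a vertical wall with any precursor and any inclination with a thin enough precursor. As $b\to0$ we have $D_*(b)\sim(3\ln(1/b))^{2/3}$, and this threshold for long-wave instability is asymptotically sharp. Taking the transverse period as a parameter, we then prove that traveling waves with periodic fingers bifurcate from the flat front whenever the long-wave growth coefficient is positive. No spectral hypothesis or numerical computation is used.
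\end{abstract}

\section{Introduction}

When a sheet of viscous liquid runs down a slope, its straight leading edge breaks into regularly spaced fingers. Since the experiments of Huppert \cite{Hup} this has been a basic example of pattern formation at a moving contact line. It is also a common source of defects in coating processes.

The standard description is a fourth-order lubrication equation in which the film advances over a precursor layer of relative thickness $b$. Troian, Herbolzheimer, Safran and Joanny \cite{THSJ} computed the flat front on a vertical wall and found it unstable to long transverse waves. Bertozzi and Brenner \cite{BB} included the hydrostatic pressure, measured by a parameter $D$, and found numerically that the instability disappears once $D$ exceeds a value that grows slowly as $b$ decreases. In these works, and in the Evans function analysis of \cite{BMSZ}, the long-wave growth coefficient is an integral over the front profile. Its integrand changes sign, and instability is inferred from a computed profile. For a recent numerical and asymptotic study see \cite{GLG}. Simulations show that the fingers can saturate and then travel without changing shape \cite{ESR,KD}, and a formal weakly nonlinear theory is given in \cite{Kal}.

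Rigorous work has dealt with the existence of flat fronts \cite{KH,Troy,BS} and with their nonlinear stability under spectral assumptions \cite{HH}. To our knowledge, neither the fingering instability nor the existence of traveling fingers has been proved for any values of the parameters.

We prove both. The flat front exists, is unique and is nondegenerate for all $b\in(0,1)$ and $D\ge0$ (Theorem \ref{th:front}). It is unstable for $0\le D\le D_*(b)$, with $D_*(b)>0$ explicit (Theorem \ref{th:inst}). Whenever the long-wave growth coefficient is positive, and in particular in this range, a curve of traveling fingers bifurcates from it (Theorem \ref{th:bif}). For thin precursors the long-wave instability threshold is $D=(1+o(1))(3\ln(1/b))^{2/3}$ (Theorem \ref{th:sharp}).

The plan of the construction is due to Berlyand, Rybalko, Rybalko and Safsten \cite{BRRS}, who obtained fingers in a free boundary model of tissue spreading. They keep the physical parameters fixed, vary the transverse period, remove the translation symmetries, and bifurcate at a period that separates long-wave growth from short-wave damping. Related constructions exist for tumor fronts \cite{FZZ} and roll waves \cite{AW}. For viscous shocks of second-order systems, a transverse bifurcation was obtained in \cite{Mon} under an assumed eigenvalue crossing.

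In \cite{BRRS} the front and its growth rate are explicit, and the Crandall--Rabinowitz theorem is applied at a simple zero of the growth rate. Here neither is explicit, and the front need not be monotone. We therefore compare the signs of an Evans function at long and short waves, in the manner of the stability index of \cite{GZ,BMSZ}, and use a degree argument that needs no simplicity. Two new facts determine the sign at long waves. The first is that the front crosses one distinguished level exactly once. The second is an identity that writes the growth coefficient as the integral of a square minus an explicit multiple of $D$.

Section \ref{sec:model} introduces the model, and Section \ref{sec:front} treats the flat front. The linearized operator is studied in Section \ref{sec:lin}, and the instability is proved in Section \ref{sec:inst}. Section \ref{sec:bif} contains the bifurcation theorem and Section \ref{sec:sharp} the limit $b\to0$. Section \ref{sec:concl} summarizes the results and their limits. Two technical proofs are placed in Appendices \ref{app:cross} and \ref{app:mult}.

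\section{Model}\label{sec:model}

Let $x$ point down the plane and $y$ across it. In the scaling of \cite{BB}, the film thickness $h(x,y,t)>0$ satisfies
\begin{equation}\label{model}
\partial_th+\partial_x(h^3)+\operatorname{div}\bigl(h^3\nabla(\Delta h-Dh)\bigr)=0,\qquad
h\to\begin{cases}1,&x\to-\infty,\\ b,&x\to+\infty.\end{cases}
\end{equation}
Here $0<b<1$ and $D=(3\,\mathrm{Ca})^{1/3}\cot\theta\ge0$, where $\mathrm{Ca}$ is the capillary number and $\theta$ is the angle of the plane with the horizontal. A vertical wall corresponds to $D=0$. Set
\[
s=1+b+b^2,\qquad q=b(1+b)=s-1,
\]
\[
g(h)=h^3-sh+q=(h-1)(h-b)(h+1+b),\qquad G(h)=g(h)/h^3 .
\]
Conservation of mass selects the front speed $s$. In the frame moving with this speed, \eqref{model} becomes
\begin{equation}\label{frame}
\partial_th=\mathcal A(h):=-\operatorname{div}\Bigl(h^3\bigl(\nabla(\Delta h-Dh)+G(h)\mathbf e_x\bigr)\Bigr).
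\end{equation}
Traveling waves are the zeros of $\mathcal A$ with the limits in \eqref{model}.

We shall use the primitive of $G$,
\begin{equation}\label{Psi}
\Psi(h)=\int_1^hG(u)\,du=\frac{(h-1)^2(h-\hl)}{h^2},\qquad \hl=\frac q2 .
\end{equation}
It increases on $(0,b)$ and on $(1,\infty)$, and decreases on $(b,1)$. Moreover
\[
\Psi(b)=\Psi(\hu)=\frac{(1-b)^3}{2b},\qquad \hu=\frac{1+b}{2b}.
\]
Since $G'(h)=(2sh-3q)/h^4$, the function $\Psi$ is concave below, and convex above, the level
\[
h_*=\frac{3q}{2s}\in(b,1).
\]

We also need two standard facts on linear systems $U'=A(x)U$ whose matrix converges exponentially to limits $A_\pm$ as $x\to\pm\infty$; see \cite{Cop,Pal,San}.
\begin{itemize}
\item[(F1)] Suppose $A_\pm$ have no eigenvalues on the imaginary axis. Then $\partial_x-A:H^1\to L^2$ is onto on each half-line. On $\R$ it is Fredholm of index $n_--n_+$, where $n_\pm$ is the number of eigenvalues of $A_\pm$ with positive real part.
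\item[(F2)] Suppose $A_-$ has no eigenvalues on the line $\operatorname{Re}\mu=\delta$. The solutions that are $O(e^{\delta x})$ as $x\to-\infty$ form a space whose values at $x$ converge, as $x\to-\infty$, to the spectral subspace of $A_-$ for $\operatorname{Re}\mu>\delta$. If $A$ depends analytically on parameters, the convergence is locally uniform in them, and locally the space has a basis that is analytic in the norm $\sup_{x\le0}e^{-\delta x}|U(x)|$. The symmetric statement holds at $+\infty$.
\end{itemize}

\section{Flat front solutions}\label{sec:front}

A \emph{flat front} is a positive solution of
\begin{equation}\label{ode}
h'''-Dh'+G(h)=0,\qquad h(-\infty)=1,\quad h(+\infty)=b .
\end{equation}
For $c>0$ the polynomial $\mu^3-D\mu+c$ has one negative root and two roots with positive real part. For $c<0$ the signs are reversed. Since $G'(1)>0>G'(b)$, both end states are hyperbolic, and a front approaches them exponentially together with its derivatives.

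As in \cite{KH,BS}, we use the Lyapunov function
\begin{equation}\label{Lyap}
Z=h'h''+\Psi(h),\qquad Z'=h''^2+Dh'^2 .
\end{equation}
A front is real analytic and not affine, so $Z$ increases strictly from $0$ to $\Psi(b)$. At a critical point of $h$ we thus have $0<\Psi(h)<\Psi(b)$. Hence $1$ and $b$ are not critical values, and
\begin{equation}\label{bounds}
\hl<h(x)<\hu\qquad\text{for all }x .
\end{equation}
On an interval where $h'\ne0$, we may regard $p=h'$ and $Z$ as functions of $h$. Then
\begin{equation}\label{cube}
\frac{d}{dh}\frac{p^3}{3}=Z-\Psi(h).
\end{equation}

A front may oscillate around both end states. The next lemma, proved in Appendix \ref{app:cross}, shows that these oscillations never reach $h_*$.

\begin{lemma}\label{lem:cross}
Every flat front takes the value $h_*$ at exactly one point, and $h'<0$ there.
\end{lemma}

We normalize fronts by $h(0)=h_*$. Then $G'(h(x))$ is positive for $x<0$ and negative for $x>0$. This allows a comparison argument of the kind used for third-order equations by McCord \cite{McC} and Toland \cite{Tol}.

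\begin{lemma}\label{lem:cone}
Let $c$ be continuous, and let $w\not\equiv0$ solve $w'''-Dw'+cw=0$ with $w(x_0)=0$.
\begin{itemize}
\item[(a)] If $c\ge0$ on $(-\infty,x_0]$ and $w(-\infty)=0$, then $w'(x_0)w''(x_0)>0$.
\item[(b)] If $c\le0$ on $[x_0,\infty)$ and $w(+\infty)=0$, then $w'(x_0)w''(x_0)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, we may assume that $w'(x_0)\le0\le w''(x_0)$. The function $u(t)=w(x_0-t)$ solves $u'''=Du'+cu$ with nonnegative Cauchy data, not all zero. The coefficients are nonnegative, so $u,u',u''\ge0$ for $t\ge0$, and $u'>0$ for $t>0$. This contradicts $u(+\infty)=0$. Part (b) follows by reflection.
\end{proof}

\begin{theorem}\label{th:front}
For every $b\in(0,1)$ and $D\ge0$ there is exactly one flat front $h_0$ with $h_0(0)=h_*$. With $c(x)=G'(h_0(x))$, the operator
\[
T=\partial_x^3-D\partial_x+c:\ \{w\in H^3(\R):w(0)=0\}\to L^2(\R)
\]
is an isomorphism.
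\end{theorem}

\begin{proof}
The difference $w$ of two normalized fronts vanishes at $0$ and at $\pm\infty$. It solves the equation of Lemma \ref{lem:cone} with a coefficient that is an average of $G'$ between the two fronts. By Lemma \ref{lem:cross} this coefficient is nonnegative for $x\le0$ and nonpositive for $x\ge0$. Parts (a) and (b) contradict each other unless $w\equiv0$, which proves uniqueness.

The same argument shows that $T$ is injective on $\{w(0)=0\}$. By (F1) it has index $1$ on $H^3(\R)$, hence index $0$ on this hyperplane. So it is an isomorphism.

It remains to prove existence. Fix $b$, and consider the set of $D\ge0$ for which a front exists. It is open in $[0,\infty)$ by the implicit function theorem, since $T$ is an isomorphism.

The set is also closed. By \eqref{bounds}, \eqref{ode} and interpolation, normalized fronts with $D_n\to D$ are bounded in $C^4$. A subsequence converges locally to a solution $h$ of the differential equation, with $\hl\le h\le\hu$, $h\ge h_*$ for $x\le0$, and $h\le h_*$ for $x\ge0$. The function $Z$ is bounded, so $h''\in L^2$. Every limit of translates of $h$ to $\pm\infty$ is therefore a constant, equal to $1$ or $b$. The inequalities involving $h_*$ show that $h$ is a front.

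Finally, the set contains all large $D$. With $x=D\xi$ and $\ve=D^{-3}$ the equation reads
\[
h_\xi=(1-\ve\partial_\xi^2)^{-1}G(h).
\]
For $\ve=0$ it has a decreasing solution $\tilde h$ from $1$ to $b$ with $\tilde h(0)=h_*$. The linearization $\partial_\xi-G'(\tilde h)$ is an isomorphism from $\{w\in H^1:w(0)=0\}$ onto $L^2$, because $G'(1)>0>G'(b)$. Also $\|(1-\ve\partial_\xi^2)^{-1}-1\|_{H^1\to L^2}\le\sqrt\ve$. The implicit function theorem gives a front for small $\ve>0$. Since $[0,\infty)$ is connected, a front exists for every $D\ge0$.
\end{proof}

We shall need a bound on the slope that does not depend on $D$. It is a one-sided form of the Cox--Voinov law for moving contact lines \cite{Voi}.

\begin{lemma}\label{lem:slope}
Let $(x_1,x_2)$ be the maximal interval, possibly unbounded, that contains $0$ and on which $h_0'<0$. Then $h_0(x_1)\ge1$ and $h_0(x_2)\le b$. At the points of this interval where $h_0\le1$,
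\begin{equation}\label{slope}
|h_0'|^3<3\ln(2h_0/q).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $h_0(x_2)>b$. Then $x_2$ is finite, $h_0(x_2)<h_*$, $h_0'(x_2)=0$ and $h_0''(x_2)\ge0$. As long as $b<h_0<1$ and $h_0'\ge0$, we have $h_0'''>0$. So $h_0$ increases and is convex to the right of $x_2$ until it returns to $h_*$, contrary to Lemma \ref{lem:cross}. The same argument applied backward from $x_1$ gives $h_0(x_1)\ge1$.

Now integrate \eqref{cube} from $h_0(x_2)>\hl$. Since $Z>0$ and $0\le\Psi(h)\le1/h$ on $[\hl,1]$,
\[
\frac{|h_0'|^3}{3}=\int_{h_0(x_2)}^{h_0}(\Psi-Z)\,dh<\ln\frac{h_0}{\hl}.\qedhere
\]
\end{proof}

\section{Linearized operator and its spectrum}\label{sec:lin}

Put $m=h_0^3$ and $\kappa=k^2$. The linearization of $\mathcal A$ at $h_0$ maps $\varphi(x)\cos ky$ to $(\cL_\kappa\varphi)\cos ky$, where
\begin{equation}\label{L}
\cL_\kappa\varphi=-\bigl(m(P'+c\varphi)\bigr)'+\kappa mP,\qquad P=\varphi''-(\kappa+D)\varphi .
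\end{equation}
We regard $\cL_\kappa$ as an operator in $L^2(\R)$ with domain $H^4(\R)$. With $J=m(P'+c\varphi)$, the equation $\cL_\kappa\varphi=\lambda\varphi$ is a trace-free system for $U=(\varphi,\varphi',P,J)$:
\begin{equation}\label{sys}
\varphi''=(\kappa+D)\varphi+P,\qquad P'=J/m-c\varphi,\qquad J'=\kappa mP-\lambda\varphi .
\end{equation}
If $m_\pm,c_\pm$ denote the limits of $m,c$ at $\pm\infty$, the characteristic equations there are
\begin{equation}\label{char}
(\mu^2-\kappa)(\mu^2-\kappa-D)+c_\pm\mu+\lambda/m_\pm=0 .
\end{equation}
Let $\kappa\ge0$, $\operatorname{Re}\lambda\ge0$ and $\kappa+\operatorname{Re}\lambda>0$. For imaginary $\mu$ the left side of \eqref{char} has positive real part. Deforming $c_\pm$ to $0$, we see that two roots lie in each open half-plane. By (F1), $\cL_\kappa-\lambda$ is Fredholm of index zero.

At $\kappa=\lambda=0$, equation \eqref{char} becomes $\mu(\mu^3-D\mu+c_\pm)=0$. It still has exactly two roots with positive real part at $-\infty$, and exactly two with negative real part at $+\infty$. So (F2) defines two-dimensional spaces $E^-$ and $E^+$ of real solutions of \eqref{sys}, decaying exponentially at $-\infty$ and at $+\infty$ respectively. They depend analytically on $(\kappa,\lambda)$ in the quadrant $\kappa,\lambda\ge0$ and in a neighborhood of the origin.

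These spaces have a natural orientation. In the corresponding spectral subspace of the limit system, $\varphi$ solves a second-order equation with constant coefficients. Hence $(\varphi,\varphi')$ are coordinates on that subspace, and by (F2) they are also coordinates on $E^\pm$ at all points $x$ near $\pm\infty$. We call a basis $U_1^\pm,U_2^\pm$ of $E^\pm$ \emph{positive} if
\[
\varphi_1^\pm(\varphi_2^\pm)'-(\varphi_1^\pm)'\varphi_2^\pm>0\qquad\text{for all $x$ near }\pm\infty .
\]
This orientation depends continuously on the parameters. For positive bases we define the Evans function
\[
\cE(\kappa,\lambda)=\det\bigl(U_1^-,U_2^-,U_1^+,U_2^+\bigr)\big|_{x=0}.
\]
It is determined up to a positive factor, and locally it can be chosen analytic. Its zeros are eigenvalues of $\cL_\kappa$. For $\kappa>0$ and $\lambda\ge0$ the converse also holds.

Part (b) of the next theorem involves the classical growth coefficient \cite{THSJ,BB,BMSZ}
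\begin{equation}\label{I}
I=\int_\R g(h_0)\,dx=\int_\R(h_0-1)(h_0-b)(h_0+1+b)\,dx .
\end{equation}
What is new there is the sign of the constant $\gamma$.

\begin{theorem}\label{th:spec}
Let $b\in(0,1)$ and $D\ge0$, and put $C_0=\frac14\hu^3\sup c^2$.
\begin{itemize}
\item[(a)] Suppose that $\kappa>0$, $\operatorname{Re}\lambda\ge0$ and $\kappa\operatorname{Re}\lambda+\hl^3\kappa^3>C_0$. Then $\cL_\kappa-\lambda$ is invertible. If $\lambda$ is real, then $\cE(\kappa,\lambda)>0$.
\item[(b)] Near the origin,
\begin{equation}\label{exp}
\cE(\kappa,\lambda)=\gamma\bigl((1-b)\lambda-I\kappa\bigr)+O(\kappa^2+\lambda^2),\qquad\gamma>0 .
\end{equation}
In particular, for small $k$ the operator $\cL_{k^2}$ has a real eigenvalue
\[
\lambda(k)=\frac{I}{1-b}\,k^2+O(k^4).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Multiply $\cL_\kappa\varphi=\lambda\varphi$ by $\overline P$ and integrate. This gives
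\[
\lambda\int\bigl(|\varphi'|^2+(\kappa+D)|\varphi|^2\bigr)dx+\int m\bigl(|P'|^2+\kappa|P|^2\bigr)dx=-\int mc\,\varphi\overline{P'}\,dx .
\]
The modulus of the right side is at most $\int m|P'|^2dx+C_0\|\varphi\|_{L^2}^2$. Since $\|P\|_{L^2}\ge\kappa\|\varphi\|_{L^2}$ and $m\ge\hl^3$, we get $\varphi=0$. The index is zero, so $\cL_\kappa-\lambda$ is invertible.

Let $\lambda$ be real. The preceding argument and the construction of $\cE$ remain valid when $(m,c)$ is replaced by $(1-t+tm,\,tc)$ with $0\le t\le1$. So the sign of $\cE$ can be computed at $t=0$. In that case $U$ is obtained from $(\varphi,\varphi',\varphi'',\varphi''')$ by a matrix of determinant one, and \eqref{char} is even in $\mu$. The spaces $E^\mp$ are given by $\varphi''=\pm a_1\varphi'-a_0\varphi$ with $a_0,a_1>0$. The bases with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$ are positive, and they yield
\[
\cE=\det\begin{pmatrix}1&0&1&0\\0&1&0&1\\-a_0&a_1&-a_0&-a_1\\-a_0a_1&a_1^2-a_0&a_0a_1&a_1^2-a_0\end{pmatrix}=4a_0a_1^2>0 .
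\]

(b) At $\kappa=\lambda=0$, elements of $E^\pm$ have $J=0$, so that $T\varphi=0$. By Lemma \ref{lem:cone}, $(\varphi,\varphi')$ are coordinates on $E^-$ at every $x\le0$, and on $E^+$ at every $x\ge0$. Let $\varphi_0=-h_0'$. Then $T\varphi_0=0$ and $\varphi_0(0)>0$. For small $(\kappa,\lambda)$ define $U_j^\pm\in E^\pm$ by
\[
\bigl(\varphi_1^\pm,(\varphi_1^\pm)'\bigr)(0)=\bigl(\varphi_0(0),\varphi_0'(0)\bigr),\qquad
\bigl(\varphi_2^\pm,(\varphi_2^\pm)'\bigr)(0)=(0,1).
\]
At $\kappa=\lambda=0$ the Wronskians of these pairs are positive at $x=0$ and do not vanish on the respective half-lines. Thus the bases are positive at the origin and, by continuity, near it. Writing $[f]=f^+(0)-f^-(0)$, we have
\[
\cE=\varphi_0(0)\bigl([P_1][J_2]-[P_2][J_1]\bigr).
\]
At the origin $\varphi_1^\pm=\varphi_0$, so $[P_1]=[J_1]=[J_2]=0$ there. Also $P_2^\pm(0)=(\varphi_2^\pm)''(0)$, and Lemma \ref{lem:cone} gives $P_2^+(0)<0<P_2^-(0)$. Hence $[P_2]<0$.

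By \eqref{ode} we have $\varphi_0''-D\varphi_0=G(h_0)$. Integrating the last equation in \eqref{sys} over both half-lines, we obtain
\[
[J_1]=\lambda\int_\R\varphi_0\,dx-\kappa\int_\R h_0^3G(h_0)\,dx+O(\kappa^2+\lambda^2)=(1-b)\lambda-I\kappa+O(\kappa^2+\lambda^2).
\]
This proves \eqref{exp}, with $\gamma$ equal to the value of $-\varphi_0(0)[P_2]$ at the origin. The eigenvalue $\lambda(k)$ is given by the implicit function theorem.
\end{proof}

\section{Instability of the flat front}\label{sec:inst}

The integrand in \eqref{I} is positive where $h_0>1$ and negative where $b<h_0<1$. The two contributions can be compared without knowing the profile. Define
\begin{equation}\label{Dstar}
D_*(b)=\frac{2}{(1-b)(1+b^3)}\int_b^1\frac{g(h)^2\,dh}{h^3\bigl(3\ln(2h/q)\bigr)^{1/3}}>0 .
\end{equation}

\begin{theorem}\label{th:inst}
For all $b\in(0,1)$ and $D\ge0$,
\begin{equation}\label{identity}
I=\int_\R\frac{g(h_0)^2}{h_0^3}\,dx-\frac D2(1-b)(1+b^3).
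\end{equation}
If $0\le D\le D_*(b)$, then $I>0$. In that case $\cL_{k^2}$ has a positive eigenvalue for all sufficiently small $k>0$.
\end{theorem}

\begin{proof}
By \eqref{ode}, $G(h_0)=Dh_0'-h_0'''$. Both $h_0'''$ and $h_0h_0'''=(h_0h_0''-\frac12h_0'^2)'$ have zero integral. Hence
\begin{equation}\label{moments}
\int_\R G(h_0)\,dx=-D(1-b),\qquad\int_\R h_0G(h_0)\,dx=-\frac D2(1-b^2).
\end{equation}
Now write $g=h^3G=(g+sh-q)G$. Then
\[
I=\int_\R g(h_0)G(h_0)\,dx-\frac D2s(1-b^2)+Dq(1-b),
\]
which is \eqref{identity}.

By Lemma \ref{lem:slope}, on $(x_1,x_2)$ the front passes monotonically through all values in $(b,1)$. Taking $h_0$ as the variable of integration there and using \eqref{slope}, we find
\[
\int_\R\frac{g(h_0)^2}{h_0^3}\,dx>\int_b^1\frac{g(h)^2\,dh}{h^3\bigl(3\ln(2h/q)\bigr)^{1/3}}=\frac{D_*(b)}2(1-b)(1+b^3).
\]
So $I>0$ for $D\le D_*(b)$. The last assertion follows from Theorem \ref{th:spec}(b).
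\end{proof}

Suppose that $I>0$. By Theorem \ref{th:spec}, $\cE(\kappa,0)$ is negative for small $\kappa>0$ and positive for large $\kappa$. By analyticity it has finitely many positive zeros. We define the \emph{critical wave number} $k_0$ by
\begin{equation}\label{k0}
\kappa_0=k_0^2=\text{the largest positive zero of $\cE(\cdot,0)$ of odd order}.
\end{equation}
For $\kappa$ slightly below $\kappa_0$ we have $\cE(\kappa,0)<0$, whereas $\cE(\kappa,\lambda)>0$ for large $\lambda$. So the flat front is also unstable at these wave numbers.

\section{Bifurcation of traveling wave solutions}\label{sec:bif}

Following \cite{BRRS}, we move the period into the equation. Put $Y=ky$ and $\mathbb T=\R/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean over $Y\in\mathbb T$. With $\Pi=h_{xx}+\kappa h_{YY}-Dh$, the operator in \eqref{frame} becomes
\[
\mathcal A(h,\kappa)=-\partial_x\bigl(h^3(\Pi_x+G(h))\bigr)-\kappa\,\partial_Y\bigl(h^3\Pi_Y\bigr).
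\]
We remove the two translation symmetries by seeking $h=h_0+u$ with $u$ in
\[
X=\{u\in H^4(\R\times\mathbb T):\ u\text{ is even in }Y,\ \langle u\rangle(0)=0\}.
\]

\begin{theorem}\label{th:bif}
Let $b\in(0,1)$ and $D\ge0$ be such that $I>0$; in particular, this holds if $D\le D_*(b)$. Then there is a real-analytic curve
\[
[0,\alpha_0)\ni\alpha\mapsto(u_\alpha,k_\alpha)\in X\times(0,\infty),
\]
starting at $(0,k_0)$, such that for every $\alpha\in(0,\alpha_0)$ the function
\[
h(x,y,t)=h_0(x-st)+u_\alpha(x-st,k_\alpha y)
\]
is a smooth positive solution of \eqref{model} that is $2\pi/k_\alpha$-periodic and not constant in $y$.
\end{theorem}

\begin{proof}
For $Y$-independent functions the essential spectrum of the linearization contains zero. We therefore replace the mean of the equation by its first integral, and set
\[
\mathcal F(u,\kappa)=\Bigl(\bigl\langle h^3(\Pi_x+G(h))\bigr\rangle,\ \mathcal A(h,\kappa)-\langle\mathcal A(h,\kappa)\rangle\Bigr),\qquad h=h_0+u .
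\]
The target space is $H^1(\R)\times L^2_0$, where $L_0^2$ consists of the functions in $L^2(\R\times\mathbb T)$ that are even in $Y$ and have zero mean in $Y$. The space $H^4(\R\times\mathbb T)$ is an algebra embedded in the bounded $C^2$ functions, $G$ is rational, and $h_0>\hl$. Hence $\mathcal F$ is real analytic for small $u\in X$, and $\mathcal F(0,\kappa)=0$. The mean $\langle\mathcal A\rangle$ is minus the $x$-derivative of the first component of $\mathcal F$. So $\mathcal F=0$ implies $\mathcal A=0$.

The derivative $\partial_u\mathcal F(0,\kappa)$ preserves Fourier modes in $Y$. On the mode $n=0$ it equals $mT$. By Theorem \ref{th:front} and regularity, this is an isomorphism from $\{\varphi\in H^4(\R):\varphi(0)=0\}$ onto $H^1(\R)$. On the mode $\varphi(x)\cos nY$ with $n\ge1$ it equals $\cL_{n^2\kappa}$.

By \eqref{L}, $\cL_\sigma+m(\partial_x^2-\sigma)^2$ is a sum of terms $\sigma^i\partial_x^j$ with $2i+j\le3$ and bounded coefficients. Therefore, for large $\sigma$, the operator $\cL_\sigma$ is invertible and
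\[
\|(\partial_x^2-\sigma)^2\varphi\|_{L^2}\le C\|\cL_\sigma\varphi\|_{L^2}
\]
with $C$ independent of $\sigma$. So $\partial_u\mathcal F(0,\kappa)$ is an isomorphism on the sum of all sufficiently high modes. Each of the finitely many remaining operators $\cL_{n^2\kappa}$ is Fredholm of index zero. Hence so is $\partial_u\mathcal F(0,\kappa)$.

We perform the Lyapunov--Schmidt reduction at $(0,\kappa_0)$, choosing the complements of the kernel and of the range mode by mode. Near this point, $\mathcal F=0$ is equivalent to an analytic finite-dimensional equation
\begin{equation}\label{red}
f(z,\kappa)=S(\kappa)z+O(|z|^2)=0,\qquad z\in\operatorname{Ker}\partial_u\mathcal F(0,\kappa_0).
\end{equation}
The corresponding solution is $u=z+O(|z|^2+|z||\kappa-\kappa_0|)$.

The square matrix $S(\kappa)$ is block diagonal. Its blocks are the reductions of those operators $\cL_{n^2\kappa}$ that are not invertible at $\kappa_0$. By Lemma \ref{lem:mult} in Appendix \ref{app:mult}, the determinant of the $n$-th block vanishes at $\kappa_0$ to the same order as $\cE(\cdot,0)$ vanishes at $n^2\kappa_0$. By \eqref{k0}, this order is odd for $n=1$ and even for $n\ge2$. Consequently $\det S$ has an isolated zero at $\kappa_0$ and changes sign there.

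We now use Krasnosel'skii's argument \cite{Kra}. Fix a small $\delta>0$. For all small $\ve>0$, the Brouwer degree of $f(\cdot,\kappa_0\pm\delta)$ on the ball $|z|<\ve$ equals $\operatorname{sign}\det S(\kappa_0\pm\delta)$. These two degrees differ. So $f$ has a zero with $|z|=\ve$ and $|\kappa-\kappa_0|<\delta$.

Thus $(0,\kappa_0)$ lies in the closure of the semianalytic set $\{f=0,\ z\ne0\}$. The curve selection lemma \cite{Loj} states that a point in the closure of a semianalytic set is the initial point of a real-analytic arc whose other points lie in the set. This gives the curve $(u_\alpha,k_\alpha)$.

The kernel contains only modes $n\ge1$, so $u_\alpha$ depends on $Y$ for small $\alpha>0$. Positivity of $h$ follows from \eqref{bounds} and smoothness from elliptic regularity. The limits in \eqref{model} hold because $u_\alpha\in H^4$.
\end{proof}

\begin{remark}
These waves have corrugated fronts. By analyticity, $u_\alpha=\alpha^j\Phi+O(\alpha^{j+1})$ for some $j\ge1$, where $\Phi=\sum_{n\ge1}\varphi_n(x)\cos nY$ is a nonzero element of the kernel. For $x_0\in(x_1,x_2)$, the level curve $h=h_0(x_0)$ near $x_0$ is, in the moving frame, the graph
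\[
x=x_0-\alpha^j\,\frac{\Phi(x_0,k_\alpha y)}{h_0'(x_0)}+O(\alpha^{j+1}).
\]
The functions $\varphi_n$ are real analytic, so the second term is nonconstant in $y$ for all $x_0$ outside a discrete set.
\end{remark}

\section{Asymptotics of the threshold for a thin precursor}\label{sec:sharp}

\begin{theorem}\label{th:sharp}
Let $N(b)=(3\ln(1/b))^{2/3}$. Then $D_*(b)/N(b)\to1$ as $b\to0$. For every $\ve>0$ there is $b_0>0$ such that the following hold for $b<b_0$.
\begin{itemize}
\item[(a)] If $D\le(1-\ve)N(b)$, then $I>0$. The flat front is unstable and traveling fingers bifurcate from it.
\item[(b)] If $D\ge(1+\ve)N(b)$, then $h_0<1$ everywhere and $I<0$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $g(h)^2/h^2=(1-h)^2(1-b/h)^2(1+b+h)^2$ is at most $(1+b)^2$ on $[b,1]$. For fixed $\delta\in(0,1)$ it is at least $(1-\delta)^4$ on $[b/\delta,\delta]$. A primitive of $h^{-1}(3\ln(2h/q))^{-1/3}$ is $\frac12(3\ln(2h/q))^{2/3}$, and its increment over either interval is $\frac12N(b)(1+o(1))$ as $b\to0$. Since $\delta$ is arbitrary, $D_*(b)/N(b)\to1$. Part (a) now follows from Theorems \ref{th:inst} and \ref{th:bif}.

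For (b), choose $\delta\in(0,\frac12)$ with $(1-\delta)^4(1+\ve)>1$, and let $b<\delta$. Suppose that the point $x_1$ of Lemma \ref{lem:slope} is finite. Then $M=h_0(x_1)>1$. On $(x_1,x_2)$ regard $Q=\frac12h_0'^2$ as a function of $h=h_0$. We have $Q_h=h_0''$ and, by \eqref{ode},
\[
Q_{hh}=D+\frac{G(h)}{\sqrt{2Q}},\qquad Q(M)=0,\qquad Q_h(M)\le0 .
\]
Since $G>0$ on $(1,M)$, it follows that $Q(1)>0$ and $Q_h(1)<0$.

Put $a=(1-\delta)\sqrt D$. On $[b,1]$ we have $|G(h)|\le2(1-h)/h^2$. Hence, at points of $[\delta,1]$ where $Q>\frac12a^2(1-h)^2$,
\[
Q_{hh}\ge D-\frac{2}{a\delta^2}>a^2 .
\]
The last inequality holds when $D$ is large, and so when $b$ is small. Thus $Q-\frac12a^2(1-h)^2$ is convex wherever it is positive in $[\delta,1]$. At $h=1$ it is positive and has negative derivative, so it stays positive down to $h=\delta$. At that point
\[
h_0'^2>(1-\delta)^4D>N(b).
\]
This contradicts \eqref{slope}, because $2\delta/q<1/b$.

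Hence $x_1=-\infty$. Together with Lemma \ref{lem:cross}, this gives $h_0<1$ everywhere. Finally, $(h^3-b^3)G(h)\le0$ for $0<h\le1$, so \eqref{moments} yields
\[
I=\int_\R(h_0^3-b^3)G(h_0)\,dx-Db^3(1-b)<0 .\qedhere
\]
\end{proof}

The observation that long-wave instability requires a ridge, where $h_0>1$, goes back to \cite{BB}. Theorem \ref{th:sharp} determines when this ridge disappears for small $b$.

\section{Conclusions}\label{sec:concl}

On a vertical wall the flat front of \eqref{model} is unstable for every precursor thickness, and traveling fingers bifurcate from it. The same is true on any inclined plane once the precursor is thin enough. To leading order as $b\to0$, the long-wave instability is present exactly when
\[
(3\,\mathrm{Ca})^{1/3}\cot\theta<\bigl(3\ln(1/b)\bigr)^{2/3}.
\]

The fingers constructed here have small amplitude. We have not shown that the neutral wave number is unique or simple, and we have not determined the direction of the bifurcation or the stability of the bifurcating waves. Theorem \ref{th:sharp}(b) concerns the long-wave eigenvalue $\lambda(k)$ and does not assert stability at all wave numbers.

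\appendix

\section{Proof of Lemma \ref{lem:cross}}\label{app:cross}

It suffices to show that $h'<0$ wherever $h=h_*$. Suppose that $h(x_0)=h_*$ and $h'(x_0)\ge0$. If $h'(x_0)=0$, then $h'''(x_0)=-G(h_*)>0$, so $h'>0$ on at least one side of $x_0$. In either case $x_0$ lies in the closure of a maximal interval on which $h'>0$.

Let $u_1<u_2$ be the values of $h$ at the ends of this interval, so that $u_1\le h_*\le u_2$. Since $b<h_*<1$, the interval is bounded, and $u_1,u_2$ are critical values. On $[u_1,u_2]$ we regard $p=h'$ and $Z$ as functions of $h$. Then $Z$ is increasing, $p(u_i)=0$, and
\[
0<\Psi(u_1)=Z(u_1)<Z(u_2)=\Psi(u_2)<\Psi(b).
\]
In particular $u_1\ne b$ and $u_2\ne1$.

\medskip\noindent\emph{Case 1: $u_2>1$.}
On $[h_*,u_2]$ the function $\Psi$ is convex, vanishes at $1$, and is less than $\Psi(b)$ at both ends. Its mean over this interval is therefore less than $\Psi(b)/2$. By \eqref{cube},
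\[
\int_{h_*}^{u_2}(Z-\Psi)\,dh=-\tfrac13p(h_*)^3\le0 .
\]
Since $Z$ is increasing, we get $Z(h_*)<\Psi(b)/2$. We now derive the opposite inequality.

Suppose first that $u_1<b$. On $[u_1,h_*]$ the function $\Psi$ is concave, positive at both ends, and equal to $\Psi(b)$ at $b$. Its mean there exceeds $\Psi(b)/2$. Since $\int_{u_1}^{h_*}(Z-\Psi)\,dh=\frac13p(h_*)^3\ge0$, we get $Z(h_*)>\Psi(b)/2$.

If instead $u_1>b$, then $Z(h_*)\ge\Psi(u_1)\ge\Psi(h_*)$. By \eqref{Psi},
\[
\frac{\Psi(h_*)}{\Psi(b)}=\frac{(2+b)^3}{9(1+b)s}>\frac12,
\]
because $2(2+b)^3-9(1+b)s=7+6b-6b^2-7b^3>0$. Both alternatives give a contradiction.

\medskip\noindent\emph{Case 2: $u_2<1$.}
Here $u_1<b$, because $\Psi$ decreases on $[b,1]$ while $\Psi(u_1)<\Psi(u_2)$. Put
\[
v=u_2-h,\qquad W(v)=p^{3/2},\qquad A(v)=\Psi(u_2-v)-\Psi(u_2).
\]
We have $h''^2\,dx=p\,p_h^2\,dh$ and $W(0)=0$. By \eqref{Lyap} and the Cauchy--Schwarz inequality,
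\[
Z(u_2)-Z(u_2-v)\ge\frac49\int_0^vW_v^2\,dv\ge\frac{4W(v)^2}{9v}.
\]
Equation \eqref{cube} now gives $\frac13(W^2)_v\ge A+\frac{4}{9v}W^2$, that is,
\[
\bigl(v^{-4/3}W^2\bigr)_v\ge3v^{-4/3}A(v).
\]
Since $W(u_2-u_1)=0$, we obtain $\int_0^{u_2-u_1}v^{-4/3}A\,dv\le0$. Put $\ell=u_2-\hl$. For $u_2-u_1\le v\le\ell$ we have $\Psi(u_2-v)\le\Psi(u_1)<\Psi(u_2)$, so $A<0$ there. Therefore
\begin{equation}\label{neg}
\int_0^\ell v^{-4/3}A(v)\,dv<0 .
\end{equation}

On the other hand, let $\tau=\ell/u_2$ and $r=\tau/(1-u_2)$. Since $u_2\ge h_*$, $\hl/h_*=s/3$ and $1-h_*=(3-s)/(2s)$, we have
\[
\tau\ge1-\frac s3,\qquad r\ge\frac{2s}3 .
\]
For $0\le t\le1$, formula \eqref{Psi} gives
\[
\frac{\Psi(u_2-\ell t)}{\Psi(u_2)}=(1-t)\Bigl(1+\frac{\ell t}{1-u_2}\Bigr)^2(1-\tau t)^{-2}\ge(1-t)\bigl(1+2rt+3\tau^2t^2\bigr),
\]
where we used $\tau+\ell/(1-u_2)=r$. Hence
\begin{align*}
\frac{\ell^{1/3}}{\Psi(u_2)}\int_0^\ell v^{-4/3}A\,dv
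&\ge\int_0^1t^{-4/3}\bigl(-t+2rt(1-t)+3\tau^2t^2(1-t)\bigr)dt\\
&=-\frac32+\frac95r+\frac{27}{40}\tau^2\ \ge\ \frac{3(s-1)(s+11)}{40}>0 .
\end{align*}
This contradicts \eqref{neg} and completes the proof.\qed

\section{Multiplicity of the critical wave numbers}\label{app:mult}

The following is a version of the usual multiplicity property of the Evans function \cite{San}. We prove it in the form needed above.

\begin{lemma}\label{lem:mult}
Let $\kappa_1>0$ be a zero of $\cE(\cdot,0)$, and let $S_1(\kappa)$ be the square matrix obtained from $\cL_\kappa$ by Lyapunov--Schmidt reduction at $\kappa_1$. Then $\det S_1$ and $\cE(\cdot,0)$ vanish at $\kappa_1$ to the same order.
\end{lemma}

\begin{proof}
Let $B(\kappa)$ be an analytic family of bounded operators near $\kappa_1$. For $N\ge1$, consider the space of vector polynomials $v(\kappa)$ of degree less than $N$ with $B(\kappa)v(\kappa)=O(|\kappa-\kappa_1|^N)$. Let $\nu(B)$ be the supremum of its dimension over $N$.

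This number is unchanged when $B$ is multiplied on either side by an analytic family of isomorphisms. It is also unchanged when an invertible diagonal block is deleted from a block triangular operator. For a square matrix, the Smith normal form shows that $\nu(B)$ is the order of the zero of $\det B$. Block elimination gives $\nu(\cL)=\nu(S_1)$.

Consider the operator
\[
\mathcal T_\kappa:H^4(\R_-)\times H^4(\R_+)\to L^2(\R_-)\times L^2(\R_+)\times\R^4,
\]
\[
\mathcal T_\kappa(\varphi^-,\varphi^+)=\bigl(\cL_\kappa\varphi^-,\ \cL_\kappa\varphi^+,\ U^+(0)-U^-(0)\bigr),
\]
where $U^\pm=(\varphi^\pm,(\varphi^\pm)',P^\pm,J^\pm)$. The last component is onto and has kernel $H^4(\R)$. After choosing a complement of this kernel, $\mathcal T_\kappa$ is block triangular, with diagonal blocks $\cL_\kappa$ and an invertible matrix. Thus $\nu(\mathcal T)=\nu(\cL)$.

By (F1) and (F2), the first two components are onto, and their kernel $E^-\times E^+$ has an analytic basis. Using this basis and a fixed complement, $\mathcal T_\kappa$ is again block triangular. Its diagonal blocks are now an isomorphism and the matrix $(-U_1^-,-U_2^-,U_1^+,U_2^+)|_{x=0}$, whose determinant is $\cE(\kappa,0)$. So $\nu(\mathcal T)$ is the order of the zero of $\cE(\cdot,0)$.
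\end{proof}

\end{document}
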